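\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,breaklinks=true,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\Sb}[1]{\bar{\Sigma}_{#1}}
\newcommand{\Pb}[1]{\bar{\Pi}_{#1}}
\newcommand{\Gd}[1]{\check{\Gamma}_{#1}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Hyp}{\mathrm{(H)}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\east}{East}
\DeclareMathOperator{\west}{West}
\DeclareMathOperator{\north}{North}
\DeclareMathOperator{\south}{South}

\title{The exact complexity of MSO-definable subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

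\begin{abstract}
We prove that for $n \geq 2$, a set of colourings of $\Z^2$ is definable by a monadic second order (MSO) formula with $n$ blocks of set quantifiers, the first one existential, if and only if it is shift-invariant and $\Sigma^1_{n-1}$. One quantifier per block suffices. We then settle the maximal complexity of the languages of subshifts defined with a universal first block, which Pallen and T\"orm\"a left open for every $n$. For $n=1$ the languages are hyperarithmetical, and unbounded in that hierarchy. For $n=2$ they can be $\Sigma^1_2$-complete. For each $n \geq 3$ the answer is independent of ZFC. We give the best bounds provable in ZFC, and the exact answer under projective determinacy.

\keywords{MSO logic \and subshifts \and tilings \and analytical hierarchy}
\end{abstract}

\section{Introduction}

A \emph{configuration} assigns one of finitely many colours to each cell of $\Z^2$. A \emph{monadic second order} (\emph{MSO}) formula describes configurations by quantifying over cells and over sets of cells, and its models form a translation invariant set. If this set is also closed, it is a \emph{subshift}, and it is determined by its \emph{language}, the set of finite patterns that occur in it. This approach to tilings is due to Jeandel and Theyssier \cite{JT}. T\"orm\"a \cite{To} showed that if all first order quantifiers are universal, then the hierarchy given by alternations of set quantifiers collapses.

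Pallen and T\"orm\"a \cite{PT} studied the hierarchy $\Sb{n}$, $\Pb{n}$ obtained without this restriction. They showed that it is $\Pi^1_n$-complete to decide whether a formula of level $n \geq 1$ defines a subshift. For $n \geq 2$, they showed that a subshift is $\Sb{n}$-definable if its language is $\Sigma^1_{n-1}$, and $\Pb{n}$-definable if its language is $\Pi^1_{n-1}$. The first condition is also necessary. On the universal side a gap remained at every level: the maximal complexity of the language of a $\Pb{n}$-definable subshift was placed between $\Pi^0_3$ and $\Sigma^1_1$ for $n=1$, and between $\Pi^1_{n-1}$ and $\Sigma^1_n$ for $n \geq 2$. The case $n=1$ is the main open question of \cite{PT}.

We first characterize all definable sets, closed or not, at every level $n \geq 2$ (Theorem \ref{thm:sets}). The $\Sb{n}$-definable sets are the shift-invariant $\Sigma^1_{n-1}$ sets, and the $\Pb{n}$-definable ones are the shift-invariant $\Pi^1_{n-1}$ sets. Moreover, $n$ set quantifiers are enough. At level one we obtain a similar characterization for sets of configurations with constant columns.

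We then settle all the gaps above. The language of a $\Pb{1}$-definable subshift is $\Delta^1_1$, so it is never $\Sigma^1_1$-hard, but every $\Delta^1_1$ set reduces to such a language. At level two the upper bound $\Sigma^1_2$ is attained (Theorem \ref{thm:low}). From level three on, the answer depends on set theory (Theorem \ref{thm:high}). In particular, for $n \geq 4$, each endpoint of the interval $[\Pi^1_{n-1}, \Sigma^1_n]$ is the exact answer in some model of ZFC. Under projective determinacy, the answer is $\Delta^1_n$ for odd $n$ and $\Sigma^1_n$ for even $n$.

Our constructions borrow two ideas. Reading a cell by projecting it onto a row in two directions comes from \cite{To} and is also used in \cite{PT}. Merging existential set quantifiers adapts a theorem of Matz \cite{Ma} on finite pictures. The tools from descriptive set theory are classical. Independence results for a different model, B\"uchi tiling systems, were obtained earlier by Finkel \cite{Fi}; they concern the topological complexity of sets that need not be closed.

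\section{Preliminaries}

\subsection{Subshifts}

The letters $\A$, $\B$ and $\D$ stand for finite alphabets. A \emph{pattern} is a map $P$ from a finite subset of $\Z^2$ to $\A$, and its \emph{cylinder} $[P]$ consists of the configurations $x \in \A^{\Z^2}$ that extend it. The cylinders generate a compact topology. The \emph{shifts} are given by $\sigma_v(x)_u = x_{u+v}$, and a \emph{subshift} is a closed shift-invariant set. The \emph{language} of a shift-invariant set $X$ is
\[ \lc(X) = \{ P \mid [P] \cap X \neq \emptyset \}. \]
We write $\#_x(P)$ for the number of occurrences of $P$ in $x$, and identify subsets of $\Z^2$ with binary configurations.

The \emph{row} of $x$ at a cell $o$ is $\row_o(x) = (x_{o+(i,0)})_{i \in \Z}$. The \emph{lift} of $y \in \A^\Z$ is the configuration $y^\uparrow$ with $y^\uparrow_{(i,j)} = y_i$. For $Y \subseteq \A^\Z$ we put $Y^\uparrow = \{ y^\uparrow \mid y \in Y\}$.

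\subsection{Computability}

A \emph{space} is a finite product of finite sets and of sets such as $\N$, $\Z$, $2^\N$, $\A^\Z$ and $\A^{\Z^2}$. We use the lightface arithmetical and analytical classes of subsets of spaces, and their usual closure properties \cite{Mo}. When we say that a subshift is $\Pi^1_k$, we classify the set of its configurations and not its language; this differs from the usage of \cite{PT}. Reductions are many-one unless stated otherwise. Put
\[ \Gamma_1 = \Pi^0_2, \qquad \Gamma_n = \Pi^1_{n-1} \quad (n \geq 2), \]
and let $\Gd{n}$ be the class of complements of $\Gamma_n$ sets. Thus $\Gamma_n \subseteq \Delta^1_n$, and the $\Sigma^1_n$ sets are the projections of $\Gamma_n$ sets along $2^\N$. We write $z \oplus z'$ for the interleaving of two binary sequences, and we also use an element $s \in 2^\N$ to code a sequence $(s_i)_{i \in \N}$ of points of a space.

\begin{property}[{\cite[Chapter II]{Sa}}]\label{pr:hyp}
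For each notation $a$ of a computable ordinal $\alpha$, Kleene's set $H_a \subseteq \N$ has Turing degree $\mathbf{0}^{(\alpha)}$, and the singleton $\{H_a\} \subseteq 2^\N$ is $\Pi^0_2$. Every $\Delta^1_1$ subset of $\N$ reduces to some $H_a$.
\end{property}

\subsection{Set theory}

We work in ZFC and mention every further hypothesis. Projective determinacy is abbreviated $\PD$. The next two results are due to Kond\^o for $k=1$, and to Moschovakis otherwise.

\begin{property}[{\cite[Sections 4E and 6C]{Mo}}]\label{pr:unif}
Let $k=1$, or let $k$ be odd and assume $\PD$. For every space $\X$, every $\Pi^1_k$ subset of $\X \times 2^\N$ contains a $\Pi^1_k$ set that has the same projection to $\X$ and has at most one point above each element of $\X$.
\end{property}

\begin{property}[{\cite[Section 6E]{Mo}}]\label{pr:inj}
Let $k \geq 3$ be odd and assume $\PD$. Every $\Delta^1_k$ subset of $\N$ is the image of a $\Pi^1_{k-1}$ set $E \subseteq \N^\N$ under a computable map that is injective on $E$.
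\end{property}

Let $L$ be the constructible universe and $\leq_L$ its canonical well-order.

\begin{property}[{\cite[Chapter 25]{Je}}]\label{pr:L}
The set $2^\N \cap L$ is $\Sigma^1_2$, and each of its elements has countably many $\leq_L$-predecessors. The relation $I(y,s)$ given by
\[ y \in 2^\N \cap L \quad \text{and} \quad \{ s_i \mid i \in \N\} = \{ y' \in 2^\N \cap L \mid y' \leq_L y \} \]
is $\Sigma^1_2$. A $\Pi^1_2$ statement about elements of $L$ is true if and only if it is true in $L$ (Shoenfield's theorem).
\end{property}

We denote by $(\Sigma^1_3)^L$ the class of subsets of $\N$ that are defined in $L$ by a $\Sigma^1_3$ formula. By Shoenfield's theorem, these are the sets $\{ e \mid \exists y \in 2^\N \cap L \ B(e,y) \}$ with $B \in \Pi^1_2$. Finally, we use the following hypothesis.
\begin{quote}
$\Hyp$ \ The set $2^\N \cap L$ is countable, and every subset of $\N$ in the analytical hierarchy belongs to $L$.
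\end{quote}
It holds in the extension of $L$ by the forcing that collapses $\omega_1^L$ to $\omega$ with finite conditions. The first part follows from the continuum hypothesis in $L$, and the second from the weak homogeneity of this forcing; see \cite[Chapter 26]{Je}. So if ZFC is consistent, it is consistent with $\Hyp$, as it is with $V=L$.

\subsection{MSO logic}

We use the formalism of \cite{JT,PT}. Terms are built from first order variables, which range over $\Z^2$, by the functions $\east$, $\west$, $\north$ and $\south$. The atomic formulas are $t=t'$, $t \in W$ for a set variable $W$, and $P_c(t)$, which says that the cell $t$ has colour $c$. A sentence $\phi$ \emph{defines} the shift-invariant set $X_\phi$ of configurations that satisfy it. A formula is $\Sb{n}$ if it consists of $n$ alternating blocks of set quantifiers, starting with $\exists$, followed by a first order formula. The class $\Pb{n}$ is defined in the same way, starting with $\forall$.

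A quantifier over $\D^{\Z^2}$ abbreviates a block of set quantifiers, and free set variables can be viewed as additional layers of the configuration. Up to equivalence, $\Sb{1}$ is closed under conjunction, disjunction and existential first order quantification.

The following description of first order logic is Lemma 1 of \cite{PT}. Its noneffective version goes back to \cite{GRST,JT}.

\begin{property}\label{pr:fo}
Given a first order sentence $\psi$ over $\B$, one can compute $\ell, k \geq 1$ and a set $F$ of functions $\B^{\ell \times \ell} \to \{0, \ldots, k\}$ such that $y \vDash \psi$ if and only if the function $P \mapsto \min(k, \#_y(P))$ is in $F$.
\end{property}

The next lemma is implicit in \cite{PT}.

\begin{lemma}\label{lem:upper}
For $n \geq 1$, every $\Sb{n}$-definable set is in $\Gd{n}$, and every $\Pb{n}$-definable set is in $\Gamma_n$.
\end{lemma}

\begin{proof}
By Property \ref{pr:fo}, a first order sentence defines a Boolean combination of $\Sigma^0_1$ sets, hence a $\Sigma^0_2$ set. By compactness, projection along $2^{\Z^2}$ preserves $\Pi^0_1$, and so also $\Sigma^0_2$. This proves the claim for $\Sb{1}$. The other cases follow by taking complements and projections. \qed
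\end{proof}

\section{Existential formulas}

This section contains the two facts on $\Sb{1}$ formulas that we need. The first says that they can express any $\Sigma^0_2$ property of one row and one additional cell.

\begin{lemma}\label{lem:probe}
Given an index of a $\Sigma^0_2$ set $R \subseteq \B^\Z \times \Z^2 \times \A$, one can compute a $\Sb{1}$ formula $\theta(o)$ over $\A \times \B$ such that for all $x \in \A^{\Z^2}$, $y \in \B^{\Z^2}$ and $o \in \Z^2$,
\[ (x,y) \vDash \theta(o) \iff \exists u \in \Z^2 \ (\row_o(y), u, x_{o+u}) \in R. \]
\end{lemma}

\begin{proof}
Write $R(r,u,c)$ as $\exists m \in \Z \ \forall k \in \N \ S(r,u,c,m,k)$, where $S$ is decidable with oracle $r$. Consider the following deterministic Turing machine $M$ with a bi-infinite tape. It starts on cell $0$ in a state $q_c$, where $c \in \A$. One track of the tape holds $r$. Four other tracks hold one mark each, on cells $0$, $a$, $a+b$ and $m$. The work track is blank. The machine finds the marks by sweeping back and forth, tests $S(r,(a,b),c,m,k)$ for $k=0,1,2,\ldots$, and halts if a test fails. Let $\D$ be the set of tape symbols, with or without a state attached, and let $f : \D^3 \to \D$ be the local rule that performs one step of $M$.

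Let $(d,e)$ be a basis of $\Z^2$ and $s \in \Z^2$. The first order conditions
\[ H+d = H, \qquad H+e \subseteq H, \qquad s \in H, \qquad s-e \notin H \]
hold exactly for the half-plane $H = s + \Z d + \N e$. Now $s'-s \in \Z d$ if and only if $s' \in H$ and $s'-e \notin H$. Hence the relation $s'-s \in \Z d$ is expressed by a $\Sb{1}$ formula.

The formula $\theta(o)$ asserts that there are cells $v, p_1, p_2, p_3$, a set $H$ and a configuration $Z \in \D^{\Z^2}$ with the following properties (see Figure \ref{fig:probe}).
\begin{enumerate}
\item We have $p_i - o \in \Z(1,0)$ for $i=1,2,3$, and $p_1 - v \in \Z(0,1)$ and $p_2 - v \in \Z(1,-1)$.
\item The set $H$ is the half-plane $o + \Z \times \N$.
\item If $s \in H$ and $\south(s) \notin H$, then $Z_s$ holds the letter $y_s$, a blank work symbol, and the four marks according to which of $o, p_1, p_2, p_3$ are equal to $s$. It holds a state exactly when $s=o$, and this state is $q_c$ for $c = x_v$.
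\item If $s \in H$, then $Z_{\north(s)} = f(Z_{\west(s)}, Z_s, Z_{\east(s)})$, and $Z_s$ does not hold a halting state.
\end{enumerate}
The first item is $\Sb{1}$ and the others are first order, so $\theta$ is $\Sb{1}$.

If $v = o+(a,b)$, then item 1 says that $p_1 = o+(a,0)$, $p_2 = o+(a+b,0)$, and $p_3 = o+(m,0)$ for some $m \in \Z$. Items 2--4 say that $Z$ contains the run of $M$ on $r = \row_o(y)$ with these marks and with $c = x_v$, and that this run is infinite. Such a choice is possible exactly when $R(\row_o(y),(a,b),x_{o+(a,b)})$ holds for some $(a,b)$. \qed
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!12] (-3,0) rectangle (6.5,2.3);
\draw[thick] (-3,0) -- (6.5,0);
\draw[dashed] (3,1.5) -- (3,0);
\draw[dashed] (3,1.5) -- (4.5,0);
\foreach \p in {(0,0),(3,0),(4.5,0),(-1.8,0),(3,1.5)} {\fill \p circle (0.06);}
\node[below] at (0,0) {$o$};
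\node[below] at (3,0) {$p_1$};
\node[below] at (4.5,0) {$p_2$};
\node[below] at (-1.8,0) {$p_3$};
\node[above] at (3,1.5) {$v$};
\node at (-0.6,1.3) {Run of $M$};
\node at (6,1.9) {$H$};
\end{tikzpicture}
\caption{The cells used in Lemma \ref{lem:probe}. The cell $v$ may also lie on or below the row of $o$.}
\label{fig:probe}
\end{figure}

The second fact is the analogue on $\Z^2$ of the theorem of Matz \cite{Ma}.

\begin{lemma}\label{lem:one}
Given a $\Sb{1}$ or $\Pb{1}$ sentence, one can compute an equivalent sentence of the same class with a single set quantifier.
\end{lemma}

\begin{proof}
By negation, it suffices to treat a sentence $\exists z \in \D^{\Z^2} \, \psi$ over $\B$, with $\psi$ first order. Apply Property \ref{pr:fo} to $\psi$ over $\B \times \D$ to get $\ell$, $k$ and $F$. Let $N > 2\ell$ be even. The \emph{block} at $v$ is $v + [0,N)^2$, and its \emph{frame} consists of its first and last $\ell$ rows and columns. The \emph{record} of a block in $(y,z)$ consists of the restriction of $z$ to the frame and, for each $\ell \times \ell$ pattern $P$, the number $f_v(P)$ of occurrences of $P$ with southwest corner in the block, truncated at $k$. Such an occurrence lies in the union of the block and the frames of its east, north and northeast neighbours.

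There are $2^{O(N)}$ possible records. So for large $N$ we can code them injectively by subsets of $\{ (2i,2j) \mid 2 \leq i,j < N/2 \}$. We add the square $\{0,1\}^2$ to every code. Call $v$ a \emph{corner} of a set $Z$ if $v + \{0,1\}^2 \subseteq Z$. Let $\psi'$ state the following.
\begin{enumerate}
\item The set $Z$ has a corner. For each corner $v$, the cells $v \pm (N,0)$ and $v \pm (0,N)$ are corners, and $(Z-v) \cap [0,N)^2$ is the code of a record.
\item For each corner $v$, the frame recorded at $v$ extends to a filling of the block that, together with $y$ and the frames recorded in the three neighbouring blocks, yields the recorded numbers $f_v(P)$.
\item The function $P \mapsto \min(k, \sum_v f_v(P))$, where $v$ ranges over the corners, is in $F$.
\end{enumerate}
Item 2 concerns a bounded window around each corner. A sum in item 3 is at least $j \leq k$ if and only if at most $j$ distinct corners already contribute $j$ or more. Thus $\psi'$ is first order.

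Every $2 \times 2$ square has a cell with two odd coordinates. The only such cell in a code is $(1,1)$, and no code contains $(1,2)$ or $(2,1)$. Therefore, if the plane is partitioned into blocks along a coset of $N\Z^2$ and $Z$ is a code on each block, then the corners of $Z$ are exactly the points of that coset.

If $(y,z) \vDash \psi$, then coding the records of the blocks at $N\Z^2$ gives a set $Z$ satisfying $\psi'$. Conversely, suppose that $Z$ satisfies $\psi'$. By item 1, its corners form a coset of $N\Z^2$. Fill each block as in item 2 to obtain $z$. The fillings respect all recorded frames, so the records of $(y,z)$ are those coded by $Z$. Item 3 gives $(y,z) \vDash \psi$. Hence $\exists Z \, \psi'$ is the required sentence. \qed
\end{proof}

\section{Definable sets}\label{sec:sets}

We now prove the converse of Lemma \ref{lem:upper}, for all shift-invariant sets when $n \geq 2$, and for lifts when $n=1$.

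\subsection{Higher order cases}

\begin{theorem}\label{thm:sets}
Let $n \geq 2$. A set $X \subseteq \A^{\Z^2}$ is $\Sb{n}$-definable if and only if it is shift-invariant and $\Sigma^1_{n-1}$. It is $\Pb{n}$-definable if and only if it is shift-invariant and $\Pi^1_{n-1}$. In both cases, a defining formula with exactly $n$ set quantifiers can be computed from an index of $X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:upper} and complementation, it is enough to construct a $\Sb{n}$ formula for a shift-invariant $\Sigma^1_{n-1}$ set $X$. Write
\begin{equation}\label{eq:nf}
x \in X \iff \exists w_1 \ \forall w_2 \ \cdots \ Q w_{n-1} \ R(x, w_1, \ldots, w_{n-1}),
\end{equation}
where the $w_i$ range over $2^\N$. If $n$ is even, then $Q = \exists$ and $R$ is $\Pi^0_2$. If $n$ is odd, then $Q = \forall$ and $R$ is $\Sigma^0_2$.

For $r \in \{0,1\}^\Z$, let $r^+ = r_1 r_2 \cdots$ and $r^- = r_{-1} r_{-2} \cdots$. Fix a computable surjection $\gamma : 2^\N \to \A^{\Z^2}$ and a computable enumeration $(u_j)_{j \in \N}$ of $\Z^2$. For $w \in 2^\N$, let $\kappa(w) = u_j$, where $j$ is the position of the first $1$ in $w$, or $j=0$ if there is none. The map $\kappa$ is onto $\Z^2$ and has a $\Sigma^0_2$ graph.

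Given a cell $o$ and sets $W_1, \ldots, W_{n-1} \subseteq \Z^2$, put $r^i = \row_o(W_i)$ and $\hat{x} = \gamma((r^1)^-)$. We think of $\hat{x}$ as a claimed copy of $\sigma_o(x)$. Let $R^*$ stand for $R(\hat{x}, (r^1)^+, \ldots, (r^{n-1})^+)$, and let $\chi(o)$ be the condition
\begin{align*}
&\forall u \in \Z^2 \ \big( \hat{x}_u = x_{o+u} \wedge R^* \big) && \text{if $n$ is even,} \\
&\exists u \in \Z^2 \ \big( u = \kappa((r^2)^-) \wedge \hat{x}_u = x_{o+u} \wedge R^* \big) && \text{if $n$ is odd.}
\end{align*}
Apply Lemma \ref{lem:probe} with $\B = \{0,1\}^{n-1}$, to $\neg\chi$ in the first case and to $\chi$ in the second. It shows that $\chi$ is $\Pb{1}$ for even $n$ and $\Sb{1}$ for odd $n$.

For fixed $o$ and $W_1$, the statement $\forall W_2 \cdots Q W_{n-1} \ \chi(o)$ is equivalent to
\begin{equation}\label{eq:copy}
\hat{x} = \sigma_o(x) \quad \text{and} \quad \forall w_2 \cdots Q w_{n-1} \ R(\hat{x}, (r^1)^+, w_2, \ldots, w_{n-1}).
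\end{equation}
For even $n$ this is immediate, with an empty prefix when $n=2$. For odd $n$, it holds because the pair $(\kappa((r^2)^-), (r^2)^+)$ takes every value in $\Z^2 \times 2^\N$ as $W_2$ varies.

Call $o$ an \emph{anchor} if $o \in W_1$ and $\north(o) \in W_1$. Let $\chi'$ say that there is exactly one anchor and that $\chi$ holds at it. The anchor can be quantified existentially or universally, so $\chi'$ is in the same class as $\chi$. By Lemma \ref{lem:one}, applied over the alphabet $\A \times \{0,1\}^{n-1}$, we may assume that $\chi'$ has one set quantifier. Then
\[ \phi = \exists W_1 \ \forall W_2 \ \cdots \ Q W_{n-1} \ \chi' \]
is a $\Sb{n}$ sentence with $n$ set quantifiers, and its construction is effective.

If $x \vDash \phi$, then \eqref{eq:copy} holds for some $W_1$ and its anchor $o$. By \eqref{eq:nf} we get $\sigma_o(x) \in X$, and so $x \in X$. Conversely, let $x \in X$ and let $w_1$ be a witness in \eqref{eq:nf}. Choose $r \in \{0,1\}^\Z$ with $r_0=1$, $r^+ = w_1$ and $\gamma(r^-) = x$. The set $W_1 = \{ (i,0) \mid r_i = 1 \} \cup \{(0,1)\}$ has the origin as its only anchor, and it satisfies \eqref{eq:copy}. Hence $x \vDash \phi$. \qed
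\end{proof}

A configuration belongs to a subshift $X$ if and only if all its finite restrictions are in $\lc(X)$. So a subshift with a $\Sigma^1_{n-1}$ or $\Pi^1_{n-1}$ language is a set of the same class, and Theorem \ref{thm:sets} contains \cite[Theorem 8]{PT}. The range $n \geq 2$ cannot be extended: by \cite[Theorem 7]{PT}, some $\Pi^0_1$ subshift is not $\Sb{1}$-definable.

\subsection{Lifts}

For sets with constant columns, level one is no exception.

\begin{theorem}\label{thm:lift}
Let $n \geq 1$ and let $Y \subseteq \A^\Z$ be shift-invariant. Then $Y^\uparrow$ is $\Sb{n}$-definable if and only if $Y \in \Gd{n}$, and $\Pb{n}$-definable if and only if $Y \in \Gamma_n$. A defining formula with $n$ set quantifiers can be computed from an index of $Y$.
\end{theorem}

\begin{proof}
The sets $Y$ and $Y^\uparrow$ lie in the same classes $\Gamma_n$ and $\Gd{n}$. This gives necessity by Lemma \ref{lem:upper}, and sufficiency for $n \geq 2$ by Theorem \ref{thm:sets}. Let $n=1$, and let $\psi$ be the first order sentence saying that all columns are constant. If $Y$ is $\Sigma^0_2$, then Lemma \ref{lem:probe}, with $y=x$ and $R = Y \times \Z^2 \times \A$, gives a $\Sb{1}$ formula $\theta(o)$ for $\row_o(x) \in Y$. The sentence $\psi \wedge \exists o \, \theta(o)$ defines $Y^\uparrow$. If $Y$ is $\Pi^0_2$, take $\theta$ for the complement of $Y$ and use $\psi \wedge \neg \exists o \, \theta(o)$. We conclude by Lemma \ref{lem:one}. \qed
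\end{proof}

We can now turn subsets of $2^\N$ into definable sets. For a finite or infinite binary word $z$, let $c(z) = 1 z_0 1 z_1 1 z_2 \cdots$. For $z \in 2^\N$, let $y^z \in \{0,1\}^\Z$ be $0$ on the negative positions and $c(z)$ on the others. It contains $001$ exactly once. For $C \subseteq 2^\N$, let $Y_C$ consist of the shifts of the $y^z$ with $z \in C$, together with all sequences that avoid $001$. Put $X[C] = Y_C^\uparrow$, and let $T(C)$ be the set of nonempty finite prefixes of elements of $C$.

\begin{lemma}\label{lem:code}
Let $C \subseteq 2^\N$ and $n \geq 1$.
\begin{enumerate}
\item If $C \in \Gamma_n$, then $X[C]$ is $\Pb{n}$-definable. If $C \in \Gd{n}$, then $X[C]$ is $\Sb{n}$-definable. The formula has $n$ set quantifiers and is computable from an index of $C$.
\item The set $X[C]$ is a subshift if and only if $C$ is closed.
\item The set $T(C)$ reduces to $\lc(X[C])$, and the two are Turing equivalent.
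\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_i(y)$ say that $y_j = 0$ for all $j<i$, that $y_{i+2j}=1$ for all $j \geq 0$, and that $(y_{i+2j+1})_{j \in \N} \in C$. Then
\begin{align*}
y \in Y_C &\iff \forall i \ \big( y_{i-2} y_{i-1} y_i = 001 \Rightarrow E_i(y) \big) \\
&\iff y \text{ avoids } 001, \text{ or } \exists i \ E_i(y).
\end{align*}
The first line shows that $Y_C$ is in $\Gamma_n$ if $C$ is, and the second does the same for $\Gd{n}$. Theorem \ref{thm:lift} gives item 1.

The first line also shows that $Y_C$ is closed if $C$ is. Conversely, $C$ is the preimage of $X[C]$ under the continuous map $z \mapsto (y^z)^\uparrow$. This proves item 2.

A nonempty word $w$ is in $T(C)$ if and only if the one-row pattern $00c(w)$ is in $\lc(X[C])$. For the other reduction, it suffices to decide which words $u$ occur in $Y_C$. If $u$ avoids $001$, it occurs, since we can extend it by $1$s on the left and $0$s on the right. Otherwise, it occurs if and only if it is a prefix of $0^j c(w)$ for some $2 \leq j \leq |u|$ and some $w \in T(C)$ with $|w| \leq |u|$. \qed
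\end{proof}

As a first application, the completeness theorem of \cite{PT} holds with the smallest possible alphabet and quantifier prefix.

\begin{corollary}\label{cor:sub}
Let $n \geq 1$. Deciding whether $X_\phi$ is a subshift is $\Pi^1_n$-complete already for $\Sb{n}$ sentences $\phi$ over $\{0,1\}$ with $n$ set quantifiers. The same holds for $\Pb{n}$.
\end{corollary}

\begin{proof}
Membership in $\Pi^1_n$ is part of \cite[Theorem 2]{PT}. Take $B \subseteq \N \times 2^\N$ in $\Gamma_n$ such that the emptiness of the section $B_e$ is a $\Pi^1_n$-complete property of $e$. The set $\{ z \oplus z' \mid z \in B_e, \ z' \neq 0^\omega \}$ is in $\Gamma_n$. The complement of $\{ z \oplus 0^\omega \mid z \in B_e \}$ is in $\Gd{n}$, and it is dense. Each of these two sets is closed if and only if $B_e = \emptyset$. Now apply Lemma \ref{lem:code}. \qed
\end{proof}

\section{Languages of $\Pb{n}$ subshifts}\label{sec:lang}

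We measure maximal complexity by the following classes, which make sense even if there is no hardest language.

\begin{definition}
For $n \geq 1$, let $\K_n$ be the class of subsets of $\N$ that reduce to the language of some $\Pb{n}$-definable subshift.
\end{definition}

By Lemma \ref{lem:upper} we have $\K_n \subseteq \Sigma^1_n$. The results of \cite{PT} give $\Pi^0_3 \subseteq \K_1$, and $\Pi^1_{n-1} \subseteq \K_n$ for $n \geq 2$. All the lower bounds below are realized over the binary alphabet.

\subsection{The first two levels}

\begin{theorem}\label{thm:low}
We have $\K_1 = \Delta^1_1$ and $\K_2 = \Sigma^1_2$. Moreover, for every computable ordinal $\alpha$, some $\Pb{1}$-definable subshift has a language of Turing degree $\mathbf{0}^{(\alpha)}$.
\end{theorem}

The lower bounds come from Lemma \ref{lem:wit} and the upper bound from Lemma \ref{lem:delta}. We state both for use at the higher levels too.

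\begin{definition}
A subset $S$ of a space $\X$ has \emph{unique $\Gamma$ witnesses} if it is the projection of a set $U \subseteq \X \times 2^\N$ of class $\Gamma$ that has at most one point above each element of $\X$.
\end{definition}

\begin{lemma}\label{lem:wit}
If $S \subseteq \N$ has unique $\Gamma_n$ witnesses, then $S \in \K_n$.
\end{lemma}

\begin{proof}
Let $U$ be as in the definition, and put
\[ C = \{0^\omega\} \cup \{ 0^e 1 z \mid (e,z) \in U \}. \]
A sequence is in $C$ if and only if, for every $e$ such that it has the form $0^e1z$, we have $(e,z) \in U$. So $C \in \Gamma_n$. The complement of $C$ is the union over $e$ of the cylinders of the words $0^e1$, each with at most one point removed. So $C$ is closed. By Lemma \ref{lem:code}, $X[C]$ is a $\Pb{n}$-definable subshift and $T(C)$ reduces to its language. Finally, $e \in S$ if and only if $0^e1 \in T(C)$. \qed
\end{proof}

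The next lemma is a standard selection argument for compact sets; compare \cite[Section 4F]{Mo}.

\begin{lemma}\label{lem:delta}
Let $n=1$, or let $n$ be odd and assume $\PD$. If a subshift $X$ is $\Delta^1_n$, then so is $\lc(X)$. In particular, $\K_n \subseteq \Delta^1_n$.
\end{lemma}

\begin{proof}
The language is $\Sigma^1_n$, so its complement $F$ is $\Pi^1_n$. Hence the relation
\[ x \in [P] \ \wedge \ (x \in X \vee P \in F) \]
between configurations and patterns is $\Pi^1_n$. Since $X$ is closed, every $x$ is related to some $P$. Coding patterns by elements of $2^\N$, Property \ref{pr:unif} gives a total function $g$ that selects such a pattern and has a $\Pi^1_n$ graph. The graph is also $\Sigma^1_n$, because $g(x)=P$ if and only if $g(x) \neq P'$ for all $P' \neq P$. Thus $G = \{ g(x) \mid x \notin X \}$ is $\Sigma^1_n$.

We have $G \subseteq F$, and the union of the cylinders of the patterns in $G$ is the complement of $X$. By compactness, $P \in F$ if and only if there are $P_1, \ldots, P_m \in G$ with $[P] \subseteq [P_1] \cup \cdots \cup [P_m]$. This inclusion is decidable, so $F$ is $\Sigma^1_n$. The last claim follows from Lemma \ref{lem:upper} and $\Gamma_n \subseteq \Delta^1_n$. \qed
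\end{proof}

\begin{proof}[of Theorem \ref{thm:low}]
Lemma \ref{lem:delta} gives $\K_1 \subseteq \Delta^1_1$. By Property \ref{pr:hyp} and Lemma \ref{lem:code}, $X[\{H_a\}]$ is a $\Pb{1}$-definable subshift whose language is Turing equivalent to $H_a$. If $S \subseteq \N$ is $\Delta^1_1$, it reduces to some $H_a$ by a computable function $h$. The set $\{ (e,z) \mid z = H_a \wedge h(e) \in z \}$ then provides unique $\Pi^0_2$ witnesses for $S$, and $S \in \K_1$ by Lemma \ref{lem:wit}.

By Property \ref{pr:unif}, every $\Sigma^1_2$ set has unique $\Pi^1_1$ witnesses. Lemma \ref{lem:wit} gives $\Sigma^1_2 \subseteq \K_2$. \qed
\end{proof}

In particular, no $\Pb{1}$-definable subshift has a $\Sigma^1_1$-hard language, although some $\Pb{1}$-definable sets do \cite[Theorem 5]{PT}. There is also no hardest language of a $\Pb{1}$-definable subshift, since $\Delta^1_1$ is closed under the Turing jump.

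\subsection{Higher levels}

Let $\Lambda_3 = (\Sigma^1_3)^L$, and let $\Lambda_n = \Pi^1_{n-1}$ for $n \geq 4$.

\begin{theorem}\label{thm:high}
For all $n \geq 3$ we have $\Lambda_n \subseteq \K_n \subseteq \Sigma^1_n$. Moreover:
\begin{enumerate}
\item If $V=L$, then $\K_n = \Sigma^1_n$.
\item If $\Hyp$ holds, then $\K_n = \Lambda_n \subseteq \Delta^1_n$.
\item If $\PD$ holds, then $\K_n = \Delta^1_n$ for odd $n$, and $\K_n = \Sigma^1_n$ for even $n$.
\end{enumerate}
\end{theorem}

We need one more lower bound and one more upper bound. Lemma \ref{lem:least} is the classical device of taking the $\leq_L$-least witness, iterated along the hierarchy, and we claim no novelty for it. See \cite{Li} for related projection properties of $L$.

\begin{lemma}\label{lem:least}
Let $k \geq 2$, and suppose that every $\Sigma^1_k$ subset of every space has unique $\Pi^1_{k-1}$ witnesses. If $B \subseteq \X \times 2^\N$ is $\Pi^1_k$, then $S = \{ x \mid \exists y \in 2^\N \cap L \ B(x,y) \}$ has unique $\Pi^1_k$ witnesses.
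\end{lemma}

\begin{proof}
With $I$ as in Property \ref{pr:L}, consider the $\Sigma^1_k$ relation
\[ E(x,y) \iff \exists s \ \big( I(y,s) \wedge \forall i \ ( s_i = y \vee \neg B(x,s_i) ) \big). \]
It says that $y \in L$ and that no $y' <_L y$ satisfies $B(x,y')$. By assumption, $E$ is the projection of a $\Pi^1_{k-1}$ relation $G(x,y,z)$ with at most one $z$ for each $(x,y)$. The set
\[ U = \{ (x, y \oplus z) \mid B(x,y) \wedge G(x,y,z) \} \]
is $\Pi^1_k$. It has no point above $x \notin S$. It has exactly one point above $x \in S$, since $y$ must be the $\leq_L$-least witness, and $z$ is then determined. \qed
\end{proof}

\begin{lemma}\label{lem:collapse}
Assume $\Hyp$ and let $n \geq 3$. The language of a $\Pb{n}$-definable subshift $X$ is in $\Lambda_n \cap \Delta^1_n$.
\end{lemma}

\begin{proof}
The set $X$ is $\Pi^1_{n-1}$ and $\lc(X)$ is $\Sigma^1_n$, so $\lc(X) \in L$ by $\Hyp$. Let $P \in \lc(X)$. Colour the cells outside the support of $P$ one at a time, in a computable order, always choosing the first colour that keeps the pattern in $\lc(X)$. The resulting configuration is in $X \cap [P]$ because $X$ is closed. It is computable from $\lc(X)$, so it belongs to $L$. Therefore
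\begin{equation}\label{eq:dense}
P \in \lc(X) \iff \exists x \in L \ \big( x \in X \cap [P] \big).
\end{equation}
For $n=3$, this shows that $\lc(X) \in (\Sigma^1_3)^L$.

Let $J(s)$ say that every constructible configuration is one of the $s_i$. This condition is $\Pi^1_2$ by Property \ref{pr:L}, and some $s$ satisfies it by $\Hyp$. From \eqref{eq:dense} we get
\[ P \in \lc(X) \iff \forall s \ \big( \neg J(s) \vee \exists i \ ( s_i \in X \cap [P] ) \big). \]
The first disjunct is $\Sigma^1_2$ and the second is $\Pi^1_{n-1}$. So the right hand side is $\Pi^1_3$ if $n=3$, and $\Pi^1_{n-1}$ if $n \geq 4$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:high}]
We know that $\K_n \subseteq \Sigma^1_n$. A $\Pi^1_{n-1}$ set $S \subseteq \N$ has unique $\Pi^1_{n-1}$ witnesses, given by $S \times \{0^\omega\}$. By Property \ref{pr:unif}, the hypothesis of Lemma \ref{lem:least} holds for $k=2$, so every $(\Sigma^1_3)^L$ set has unique $\Pi^1_2$ witnesses. In both cases Lemma \ref{lem:wit} applies, and $\Lambda_n \subseteq \K_n$.

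If $V=L$, then the conclusion of Lemma \ref{lem:least} for $k$ is its hypothesis for $k+1$. By induction, every $\Sigma^1_n$ set has unique $\Pi^1_{n-1}$ witnesses. Lemma \ref{lem:wit} gives item 1.

Item 2 follows from Lemma \ref{lem:collapse}, as $\Lambda_n$ and $\Delta^1_n$ are closed under reductions.

Assume $\PD$. If $n$ is even, then every $\Sigma^1_n$ set has unique $\Pi^1_{n-1}$ witnesses by Property \ref{pr:unif} with $k=n-1$, and so $\K_n = \Sigma^1_n$. If $n$ is odd, then $\K_n \subseteq \Delta^1_n$ by Lemma \ref{lem:delta}. For the reverse inclusion, let $S \subseteq \N$ be $\Delta^1_n$, and write it as the injective image $h(E)$ given by Property \ref{pr:inj}. Let $U(e,z)$ say that $z$ is the characteristic function of the graph of some $\beta \in E$ with $h(\beta)=e$. Being the graph of a total function is an arithmetical condition, and $\beta$ is computable from its graph. So $U$ provides unique $\Pi^1_{n-1}$ witnesses for $S$, and $S \in \K_n$. \qed
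\end{proof}

\begin{corollary}\label{cor:indep}
If ZFC is consistent, then the following statements are independent of it.
\begin{enumerate}
\item For any fixed $n \geq 3$: some $\Pb{n}$-definable subshift has a $\Sigma^1_n$-complete language.
\item For any fixed $n \geq 4$: a subshift is $\Pb{n}$-definable if and only if its language is $\Pi^1_{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under $V=L$, the first statement holds, and hence the second fails. Under $\Hyp$, the first fails, and the second holds by Lemma \ref{lem:collapse} and Theorem \ref{thm:sets}. \qed
\end{proof}

\section{Conclusion}

Section \ref{sec:sets} shows that from the second level on, the MSO hierarchy on $\Z^2$ is the analytical hierarchy of shift-invariant sets, with the index moved by one. Table \ref{tab:sum} collects the results of Section \ref{sec:lang}. The two intervals in its ZFC column cannot be narrowed, since each endpoint is the exact answer in some model. Together with \cite{PT}, this settles the maximal complexity of languages at every level, for sets and for subshifts.

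\begin{table}[ht]
\centering
\caption{The class $\K_n$, that is, the maximal complexity of languages of $\Pb{n}$-definable subshifts. Brackets give a lower and an upper bound.}
\label{tab:sum}
\setlength{\tabcolsep}{0.5em}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
$n$ & Bounds of \cite{PT} & ZFC & $V=L$ & $\Hyp$ & $\PD$ \\
\hline
$1$ & $[\Pi^0_3, \Sigma^1_1]$ & $\Delta^1_1$ & $\Delta^1_1$ & $\Delta^1_1$ & $\Delta^1_1$ \\
$2$ & $[\Pi^1_1, \Sigma^1_2]$ & $\Sigma^1_2$ & $\Sigma^1_2$ & $\Sigma^1_2$ & $\Sigma^1_2$ \\
$3$ & $[\Pi^1_2, \Sigma^1_3]$ & $[(\Sigma^1_3)^L, \Sigma^1_3]$ & $\Sigma^1_3$ & $(\Sigma^1_3)^L$ & $\Delta^1_3$ \\
$n \geq 4$ & $[\Pi^1_{n-1}, \Sigma^1_n]$ & $[\Pi^1_{n-1}, \Sigma^1_n]$ & $\Sigma^1_n$ & $\Pi^1_{n-1}$ & $\Sigma^1_n$ (even), $\Delta^1_n$ (odd)
\end{tabular}
\end{table}

We have not characterized the $\Pb{1}$-definable subshifts that are not lifts. By \cite[Theorem 7]{PT}, even a decidable language does not guarantee definability at this level. Is there a geometric condition that singles them out among the $\Pi^0_2$ subshifts?

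\end{document}
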